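# A short proof of the Reznichenko–Sipacheva theorem on weird ℝ-factorizable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ℝ-factorizable group is *weird* if it is not pseudo-$\aleph_1$-compact. We give a short proof, from the definitions, of all parts of the main theorem of Reznichenko and Sipacheva on such groups. The proof also shows that the existence of a weird group implies $2^\omega=2^{\omega_1}$. In particular, under CH every ℝ-factorizable group is pseudo-$\aleph_1$-compact.

## 1. Introduction

Topological groups are Hausdorff, hence Tychonoff, and $e$ denotes the identity. We write $w$ for weight and $\psi$ for pseudocharacter.

A topological group $G$ is *ℝ-factorizable* (Tkachenko [T]) if every continuous $f\colon G\to\mathbb R$ has the form $g\circ p$, where $p$ is a continuous homomorphism to a second-countable group and $g$ is continuous. A Tychonoff space is *pseudo-$\aleph_1$-compact* if every discrete (equivalently, every locally finite) family of nonempty open sets in it is countable. An ℝ-factorizable group that is not pseudo-$\aleph_1$-compact is called *weird*. Whether weird groups exist is an open problem [RS, Question 1].

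**Theorem 1** (Reznichenko and Sipacheva [RS, Theorem A]). *Let $G$ be a weird ℝ-factorizable group. Then:*

1. *$G\times G$ is not ℝ-factorizable.*
2. *There is a continuous homomorphism of $G$ onto a group that is not ℝ-factorizable.*
3. *$w(G)>\omega_1$.*
4. *$w(G)^\omega\ge 2^{\omega_1}$.*
5. *$\psi(G)\le\omega$, and $G$ is submetrizable.*
6. *If $H$ is a topological group and $G\times H$ is ℝ-factorizable, then*
   - *(a) $H^\omega$ is hereditarily Lindelöf and hereditarily separable;*
   - *(b) if $w(H)\le\omega_1$, then $H$ is second-countable;*
   - *(c) under CH, $H$ is second-countable.*

### Previous proofs

As noted in [RS], parts (1) and (4) follow from Exercise 8.5.a and Theorem 8.5.8 of Arhangel'skii and Tkachenko [AT]. The other parts are due to [RS], whose arXiv numbering we follow.

- Part (3) is proved there by embedding $G$ in a product of second-countable groups. The proof then uses the $z$-embedding theorem [AT, 8.2.7], the theorem that continuous functions on such a product depend on countably many coordinates, and a combinatorial construction on intervals of ordinals.
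- Part (5) rests on a simultaneous factorization lemma for $\omega_1$ zero sets [RS, Lemma 4.1].
- Part (6) goes through a theory of ℝ-factorizable products of spaces [RS, Propositions 2.1–2.7 and Lemma 2.1], which uses results of Blair and Hager [BH]. Lipin, Reznichenko and Sipacheva later simplified one step, the passage from $H$ to $H^\omega$, using a factorization criterion for subspaces of products [LRS, Proposition 3.2 and Corollary 3.1].
- Part (2) has no separately written proof in the arXiv version.

### What is new

We replace this machinery by one lemma with a three-line proof. To control $\omega_1$ cozero sets, we translate pieces of them into a discrete family, factor the *single* cozero set that results, and translate back. Parts (3), (5) and (6) are three applications of this lemma, and (1) and (2) follow from them. We use no theorem about ℝ-factorizable groups, $z$-embeddings or functions on products.

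Part (4) comes from a one-paragraph count, which proves a stronger statement.

**Theorem 2.** *If a weird ℝ-factorizable group exists, then $2^\omega=2^{\omega_1}$.*

So under $2^\omega<2^{\omega_1}$, and in particular under CH, Question 1 of [RS] has a positive answer. The earlier result (4) gives this only for groups with $w(G)^\omega<2^{\omega_1}$. To our knowledge Theorem 2 is new. We do not decide whether weird groups exist in some model of ZFC.

Several ingredients are borrowed. Summing functions along a discrete family, the recursion in (5), and the use of separated sequences in (6a) are adapted from [RS]. Property $(*)$ below is a cozero-set form of the $\mathbb R^{\omega_1}$-factorizability studied in [RS, LRS], and counting the coordinates involved in a countable power is the idea of [LRS, Corollary 3.1]. The final count in Theorem 2 is in the style of Jones's lemma [J].

## 2. The lemma

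A *cozero set* is a set $\{f>0\}$ with $f\ge0$ continuous. Cozero sets form a base of any Tychonoff space, and their complements are $G_\delta$-sets. They are preserved by continuous preimages, by finite intersections (multiply the functions), and by unions of discrete families (add the functions).

A *small topology* on a topological group $K$ is a second-countable group topology, not necessarily Hausdorff, that is coarser than the given one. We use ℝ-factorizability only through the following fact.

**(F)** *If $K$ is ℝ-factorizable, then any countably many cozero sets of $K$ are open in one small topology.*

Indeed, factor their defining functions through continuous homomorphisms $p_n\colon K\to L_n$ to second-countable groups, and pull back the topology of $\prod_n L_n$ along $(p_n)_n$.

We also need a pigeonhole principle.

**(P)** *If $N_\alpha$ $(\alpha<\omega_1)$ are open sets in a second-countable space and $z_\alpha\in N_\alpha$, then there are $\alpha<\beta$ with $z_\alpha\in N_\beta$ and $z_\beta\in N_\alpha$.*

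Indeed, choose $B_\alpha$ from a countable base with $z_\alpha\in B_\alpha\subseteq N_\alpha$. Two of the $B_\alpha$ coincide.

**Lemma.** *Let $K$ be an ℝ-factorizable group. Let $x_\alpha\in K$ and cozero sets $V_\alpha\subseteq K$ $(\alpha<\omega_1)$ be such that the family $(x_\alpha V_\alpha)_{\alpha<\omega_1}$ is discrete. Then for any cozero sets $O_\alpha\subseteq K$ there are a small topology $\sigma$ and sets $N_\alpha\in\sigma$ with*
$$N_\alpha\cap V_\alpha=O_\alpha\cap V_\alpha\qquad\text{for all }\alpha<\omega_1 .$$

*Proof.* The set $N=\bigcup_\alpha x_\alpha(O_\alpha\cap V_\alpha)$ is cozero, so by (F) it is open in a small topology $\sigma$. Since $\sigma$ is a group topology, $N_\alpha=x_\alpha^{-1}N$ belongs to $\sigma$. The sets $x_\alpha V_\alpha$ are disjoint, so $N\cap x_\alpha V_\alpha=x_\alpha(O_\alpha\cap V_\alpha)$. Multiply on the left by $x_\alpha^{-1}$. ∎

## 3. Proof of Theorems 1 and 2

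Let $G$ be weird. Since $G$ is Tychonoff and not pseudo-$\aleph_1$-compact, there are points $x_\alpha\in G$ and continuous functions $f_\alpha\colon G\to[0,1]$, for $\alpha<\omega_1$, such that $f_\alpha(x_\alpha)=1$ and the sets
$$U_\alpha=\{f_\alpha>0\}$$
form a discrete family. Put $V_\alpha=x_\alpha^{-1}U_\alpha$. These are cozero neighborhoods of $e$, and the Lemma applies to them.

### Part (3)

First, $G$ has no countable base at $e$. Otherwise it would have one consisting of cozero sets, and by (F) some small topology would contain this base. By translation, that topology would be the topology of $G$. But $G$ is not second-countable, because the $U_\alpha$ are disjoint.

Suppose that $w(G)\le\omega_1$, and let $\{B_\xi:\xi<\omega_1\}$ be a base at $e$. For each $\alpha<\omega_1$, the countable family $\{B_\xi\cap V_\alpha:\xi<\alpha\}$ is not a base at $e$. Choose a cozero neighborhood $O_\alpha$ of $e$ that contains none of its members.

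Take $\sigma$ and $N_\alpha$ from the Lemma, and note that $e\in N_\alpha$. Since $\sigma$ has a countable base at $e$, there is $\alpha<\omega_1$ such that every $\sigma$-neighborhood of $e$ contains some $B_\xi$ with $\xi<\alpha$. In particular, $B_\xi\subseteq N_\alpha$ for some $\xi<\alpha$. Then
$$B_\xi\cap V_\alpha\subseteq N_\alpha\cap V_\alpha\subseteq O_\alpha ,$$
contrary to the choice of $O_\alpha$. ∎

### Part (5)

Suppose that $\{e\}$ is not a $G_\delta$-set. By recursion on $\beta<\omega_1$, choose a point $z_\beta\ne e$ and a cozero set $O_\beta$ such that
$$z_\beta\in\bigcap_{\alpha\le\beta}V_\alpha\setminus\bigcup_{\alpha<\beta}O_\alpha ,\qquad z_\beta\in O_\beta,\qquad e\notin O_\beta .$$
This is possible because $z_\beta$ is chosen from a $G_\delta$-set containing $e$.

Take $\sigma$ and $N_\alpha$ from the Lemma. Then $z_\alpha\in O_\alpha\cap V_\alpha\subseteq N_\alpha$. For $\alpha<\beta$ we have $z_\beta\in V_\alpha\setminus O_\alpha$, so $z_\beta\notin N_\alpha$. This contradicts (P). Hence $\psi(G)\le\omega$.

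Thus $\{e\}$ is an intersection of countably many cozero sets. By (F), they are open in a small topology $\mu$. This group topology is Hausdorff, regular and second-countable, hence metrizable. ∎

### Part (2)

The sets
$$U_\alpha,\qquad U'_\alpha=\{f_\alpha>\tfrac12\},\qquad R=\Big\{\sum_\alpha f_\alpha<\tfrac12\Big\}$$
are cozero. For each of them choose a small topology in which it is open, and let $\tau$ be the supremum of these topologies and $\mu$. Then $\tau$ is a coarser Hausdorff group topology on $G$ of weight at most $\omega_1$.

The $\tau$-open sets $R$ and $U_\alpha$ $(\alpha<\omega_1)$ cover $G$, and each meets at most one $U'_\beta$. So the nonempty open sets $U'_\beta$ form a discrete family in $(G,\tau)$. If $(G,\tau)$ were ℝ-factorizable, it would be a weird group of weight at most $\omega_1$, contrary to (3). The identity map $G\to(G,\tau)$ is the required homomorphism. ∎

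### Parts (6) and (1)

Suppose that $G\times H$ is ℝ-factorizable, and let $O_\alpha$ $(\alpha<\omega_1)$ be cozero sets in $H$. Apply the Lemma in $G\times H$ to the points $(x_\alpha,e)$ and the sets $V_\alpha\times H$ and $G\times O_\alpha$. Since $e\in V_\alpha$, the set $N_\alpha$ meets $\{e\}\times H$ exactly in $\{e\}\times O_\alpha$. Restricting $\sigma$ to $\{e\}\times H$ gives:

$(*)$ *Any family of at most $\omega_1$ cozero sets of $H$ is contained in one coarser second-countable topology on $H$.*

For $H=G$, the disjoint sets $U_\alpha$ violate $(*)$. This proves (1).

**(a)** If $H^\omega$ is not hereditarily Lindelöf, take a family of open sets whose union is not the union of any countable subfamily. Recursively choose members $N_\beta$ of it and points $z_\beta\in N_\beta$, for $\beta<\omega_1$, so that
$$z_\beta\notin N_\alpha\quad\text{whenever }\alpha<\beta.$$
If $H^\omega$ is not hereditarily separable, recursively choose points $z_\beta$ in a nonseparable subspace, each outside the closure of the earlier ones. They have open neighborhoods $N_\beta$ with
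$$z_\alpha\notin N_\beta\quad\text{whenever }\alpha<\beta.$$

In either case, shrink each $N_\alpha$ to a basic open box around $z_\alpha$ whose sides are cozero sets. There are at most $\omega_1$ sides in all, so by $(*)$ they belong to one second-countable topology $\rho$ on $H$. Then all the $N_\alpha$ are open in the second-countable space $(H,\rho)^\omega$. This contradicts (P).

**(b)** If $w(H)\le\omega_1$, then $H$ has a base of at most $\omega_1$ cozero sets. Apply $(*)$ to this base.

**(c)** By (a), $H$ has a countable dense set $D$. The sets $\operatorname{int}\overline{S}$ with $S\subseteq D$ form a base, so $w(H)\le2^\omega$. Under CH, (b) applies. ∎

### Part (4) and Theorem 2

For $A\subseteq\omega_1$ put $X_A=\{x_\alpha:\alpha\in A\}$ and $U[A]=\bigcup_{\alpha\in A}U_\alpha$. For each $\gamma<\omega_1$, use (F) to fix a small topology $\tau_\gamma$ containing all $U_\alpha$ with $\alpha<\gamma$. We claim:

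$(**)$ *For every $A\subseteq\omega_1$ there are $\gamma<\omega_1$ and a $G_\delta$-set $E$ of $(G,\tau_\gamma)$ such that $A=\{\alpha:x_\alpha\in E\}$.*

Take a small topology $\sigma$ containing the cozero set $U[\omega_1\setminus A]$. Since $\sigma$ is second-countable, $X_{A\cap\gamma}$ is $\sigma$-dense in $X_A$ for some $\gamma<\omega_1$. Let $E$ be the $\sigma$-closure of $P=U[A\cap\gamma]$. Then $E$ contains $X_A$. It misses $U[\omega_1\setminus A]$, since that set is $\sigma$-open and disjoint from $P$. So $A=\{\alpha:x_\alpha\in E\}$.

Let $\{W_n:n<\omega\}$ be a base of $\sigma$ at $e$. A point $x$ lies in $E$ exactly when every $W_nx$ meets $P$. That is,
$$E=\bigcap_n W_n^{-1}P .$$
Each $W_n^{-1}P$ is a union of translates of the $\tau_\gamma$-open set $P$, so it is $\tau_\gamma$-open. This proves $(**)$.

A second-countable space has at most $2^\omega$ open sets, and hence at most $2^\omega$ $G_\delta$-sets. Therefore $(**)$ gives
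$$2^{\omega_1}\le\omega_1\cdot2^\omega=2^\omega\le w(G)^\omega .$$
This proves (4) and Theorem 2, and completes the proof of Theorem 1. ∎

## 4. Two by-products

Neither of the following is needed above.

**Products of spaces.** The proof of (6) also gives [RS, Theorem E]. Let $X$ and $Y$ be Tychonoff spaces, with $Y$ not pseudo-$\aleph_1$-compact. Suppose that every continuous real function on $X\times Y$ has the form $h\circ(p\times q)$, where $p$ and $q$ are continuous maps to second-countable spaces and $h$ is continuous. *Then (6a)–(6c) hold with $X$ in place of $H$.*

To see this, take a discrete family of cozero sets $U_\alpha\ni y_\alpha$ $(\alpha<\omega_1)$ in $Y$, and any cozero sets $O_\alpha$ in $X$. The cozero set $\bigcup_\alpha O_\alpha\times U_\alpha$ equals $(p\times q)^{-1}(N)$ for some such $p,q$ and some open $N$. Hence every set
$$O_\alpha=\{x:(p(x),q(y_\alpha))\in N\}$$
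is open in the topology pulled back along $p$. So $X$ satisfies $(*)$, and the deduction of (a)–(c) from $(*)$ used no group structure.

**Q-sets.** *If a weird group exists, then there is an uncountable separable metrizable space in which every subset is a $G_\delta$-set.*

In the proof of $(**)$ we may take each $\tau_\gamma$ to contain $\mu$, so that it is separable and metrizable. Split $\{x_\alpha:\alpha<\omega_1\}$ into disjoint uncountable sets $Y_\gamma$ $(\gamma<\omega_1)$. If every space $(Y_\gamma,\tau_\gamma)$ had a subset that is not a $G_\delta$-set in it, the union of these subsets would be a set $X_A$ violating $(**)$. So some $(Y_\gamma,\tau_\gamma)$ is as required.

## References

[AT] A. V. Arhangel'skii and M. G. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press and World Scientific, 2008.

[BH] R. L. Blair and A. W. Hager, $z$-embedding in $\beta X\times\beta Y$, in *Set-Theoretic Topology*, Academic Press, 1977, 47–72.

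[J] F. B. Jones, Concerning normal and completely normal spaces, *Bull. Amer. Math. Soc.* 43 (1937), 671–677.

[LRS] A. Lipin, E. Reznichenko and O. Sipacheva, $\mathbb R^{\omega_1}$-factorizable spaces and groups, arXiv:2509.05105.

[RS] E. Reznichenko and O. Sipacheva, Weird ℝ-factorizable groups, *Topology Appl.* 377 (2026), 109640; arXiv:2506.18733.

[T] M. G. Tkachenko, Factorization theorems for topological groups and their applications, *Topology Appl.* 38 (1991), 21–37.
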